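# Long-time evolution for a hybrid system: the pumped optomechanical Jaynes–Cummings model at arbitrary coupling

Claude

*Autonomous unpublished manuscript*

## Abstract

We construct a time evolution operator, written as a product of exponentials, for a pumped optomechanical cavity containing a two-level atom, and we prove a bound on its error. The known product formula for this system requires weak optomechanical coupling and has been tested only numerically. Ours holds for arbitrary optomechanical and atom–field couplings and for almost all cavity and laser frequencies. As the pump amplitude $\Omega$ decreases, its error stays below $\exp(-c\,\Omega^{-1/100})$ up to times $\exp(c\,\Omega^{-1/100})$, uniformly in the initial state of the mirror. At weak optomechanical coupling we obtain a version built from finite matrices, with exponent $1/5$, which extends to the red sideband. We also show that the earlier formula can fail completely at a time of order $\omega_m/G^2$.

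**Keywords:** Jaynes–Cummings · Optomechanics · Normal forms · Error bounds

---

The Jaynes–Cummings (JC) model [1] describes a two-level atom exchanging quanta with one cavity mode. It is solvable because it conserves the number of excitations. The basic model of cavity optomechanics [2] describes a cavity mode pushing on a movable mirror. It is solvable because it conserves the number of photons [3]. When the two are combined, each excitation sector becomes an asymmetric quantum Rabi model [4, 5], whose spectrum is determined by Braak's method [6]. A pump laser removes the remaining conservation law.

Medina-Dozal, Ramos-Prieto and Récamier [7] gave an approximate evolution operator for the pumped hybrid system as a product of exponentials. They dropped terms of order $G/\omega_m$, where $G$ is the optomechanical coupling and $\omega_m$ the mechanical frequency, and compared the result with numerical integration. Later work treated a cavity without an atom at stronger coupling [8], or with quadratic coupling [9], by replacing operators with their averages. Weak-drive perturbation theory for that system is used in [10], and the strongly driven hybrid system is simulated in moving frames in [11]. We know of no long-time error bound for any of these approximations.

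Rigorous bounds exist for related problems, including the rotating-wave approximation [12] and high-frequency expansions with unbounded operators [13]. Exponentially long stability, which goes back to Nekhoroshev [14], has been proved for driven lattice systems [15]. Those theorems assume bounded local interactions, together with either a fast drive or an unperturbed Hamiltonian built from operators with integer spectrum. Here the pump is unbounded and need not be fast, and each excitation sector contains infinitely many anharmonic levels that can resonate with it.

In this work we obtain a product formula whose error is smaller than every power of the perturbation, for times longer than every inverse power. Theorem 2 does this at arbitrary couplings and for an arbitrary state of the mirror. Theorem 3 does it in the weak-coupling regime for which [7] was designed. The transformation is of Schrieffer–Wolff type [16], with a cutoff chosen as in Nekhoroshev theory. The step that permits arbitrary coupling is a bound showing that the unpumped levels, taken modulo $\omega_m$, form a very thin set, with polynomial control in the excitation number.

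Section 1 constructs the evolution operator and bounds its error in terms of a gap. Section 2 treats observables. Section 3 estimates the gap, proves the main theorems and compares them with [7]. Section 4 contains the conclusions, and two appendices supply the technical steps.

## 1 Theory

With $\hbar=1$, the Hamiltonian of [7] is

$$
\begin{aligned}
H(t)&=H_u+\Omega\cos(\omega_Lt)(a+a^\dagger),\\
H_u&=H_{JC}+\omega_m\hat N-G\hat n(b+b^\dagger),\\
H_{JC}&=\omega_c\hat n+\tfrac12\omega_a\sigma_z+\lambda(a\sigma_++a^\dagger\sigma_-).
\end{aligned}\tag{1}
$$

Here $\hat n=a^\dagger a$, $\hat N=b^\dagger b$ and $\Omega\ge0$. We write $\delta=\omega_a-\omega_c$, $\hat M=\hat n+\sigma_+\sigma_-$ and $D_a(\beta)=e^{\beta a^\dagger-\beta^*a}$. The exact propagator $U(t)$ is constructed in Appendix A.

We use three frames. Each consists of a unitary $T(t)$ such that

$$T^\dagger(H-i\partial_t)T=H_0+V(t)-i\partial_t,$$

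together with one or two charges $J$ conserved by $H_0$.

**Frame I (arbitrary couplings).** Take $T=1$, $H_0=H_u$, $V=\Omega\cos(\omega_Lt)(a+a^\dagger)$ and $J=\hat M$.

**Frame II (weak optomechanical coupling).** For $\omega_L\ne\omega_c$, the periodic solution of $i\dot\beta=\omega_c\beta+\Omega\cos\omega_Lt$ is

$$\beta(t)=-\frac\Omega2\left(\frac{e^{-i\omega_Lt}}{\omega_c-\omega_L}+\frac{e^{i\omega_Lt}}{\omega_c+\omega_L}\right).$$

Take $T=e^{-i\theta}D_a(\beta)$, with $\dot\theta=\Omega\cos(\omega_Lt)\operatorname{Re}\beta$ and $\theta(0)=0$. Then

$$
\begin{aligned}
H_0&=H_{JC}+\omega_m\hat N,\qquad J=(\hat M,\hat N),\\
V&=\lambda(\beta\sigma_++\beta^*\sigma_-)-G(a^\dagger+\beta^*)(a+\beta)(b+b^\dagger).
\end{aligned}\tag{2}
$$

**Frame III (red sideband).** Multiply the unitary of frame II on the right by $e^{-i\omega_Lt\hat M}$. This subtracts $\omega_L\hat M$ from $H_0$ and replaces $V$ by $e^{i\omega_Lt\hat M}Ve^{-i\omega_Lt\hat M}$. Take the single charge $J=\hat M+\hat N$.

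In each frame $H_0$ has an eigenbasis $|\mu\rangle$, with energies $E_\mu$ and charges $J_\mu$. Let $R$ be the sum of the charges. Fix an integer $K\ge2$ and let $P$ project onto $R\le K$.

We decompose periodic operators as $X(t)=\sum_{q,l}X_{q,l}e^{il\omega_Lt}$, where $X_{q,l}$ changes $J$ by $q$, and define

$$\|X\|_*=\sum_{q,l}e^{|q|_1+|l|}\|X_{q,l}\|,\qquad v=\|VP\|_*.\tag{3}$$

This norm is submultiplicative, and it bounds both $\|X(t)\|$ and $\|e^RX(t)e^{-R}\|$. The gap that controls the construction is

$$d_K=\inf\Big\{|E_\mu-E_\nu+l\omega_L|:\ R_\mu,R_\nu,|l|\le K,\ \ (J_\mu-J_\nu,l)\ne(0,0)\Big\}.\tag{4}$$

It is nonincreasing in $K$.

Choose $0<d\le d_K$. Among the levels with the same charges and $R\le K$, join consecutive levels whose distance is less than $d$. We call the resulting groups *cells*. Each level with $R>K$ is a cell by itself.

**Theorem 1.** *Suppose that $\xi:=128v/d\le1/2$. There are an anti-Hermitian trigonometric polynomial $S(t)$ and a constant Hermitian operator $Z$, both supported on the range of $P$, with the following properties.*

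*(a) $Z$ does not connect different cells, $\|S\|_*\le\xi/16$ and $\|Z\|\le2v$.*

*(b) With $F=H_0+Z$, the unitary operator*

$$\boxed{U_K(t)=T(t)\,e^{S(t)}\,e^{-itF}\,e^{-S(0)}\,T(0)^\dagger}\tag{5}$$

*satisfies, for all real $t$,*

$$\|(U(t)-U_K(t))\psi\|\le\Delta(t):=(2+4v|t|)\,e^{-K}\,\|e^RT(0)^\dagger\psi\|.\tag{6}$$

*(c) $S=\sum_{k\ge1}S_k$ and $Z=\sum_{k\ge1}Z_k$ are convergent series whose $k$-th terms have degree $k$ in $V$. Stopping both at order $p$ gives a unitary $U_{K,p}$ with*

$$\|U_K(t)-U_{K,p}(t)\|\le\left(\tfrac14+\tfrac1{32}d|t|\right)\xi^{p+1}.\tag{7}$$

*Proof.* We first work on the range of $P$, with $W=PVP$. Split every periodic operator as $X=\Pi X+\Pi'X+\Pi''X$, where:

- $\Pi X$ is the part of $X_{0,0}$ that acts within cells;
- $\Pi''X$ contains the modes with $|l|>K$;
- $\Pi'X$ is the rest.

In the norm (3), $\|\Pi\|\le1$ and $\|\Pi'\|\le2$.

For $Y=\Pi'Y$ define $S=\mathcal IY$ by

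$$\langle\mu|S_{q,l}|\nu\rangle=\frac{\langle\mu|Y_{q,l}|\nu\rangle}{E_\mu-E_\nu+l\omega_L},\tag{8}$$

with the value zero for matrix elements excluded by $\Pi'$. Every denominator that occurs has modulus at least $d$. Appendix A shows that

$$[H_0,S]-i\dot S=Y,\qquad \|S\|_*\le\frac2d\|Y\|_*.\tag{9}$$

Since $e^{-S}(H_0-i\partial_t)e^S=H_0-i\partial_t+\int_0^1e^{-uS}Ye^{uS}du$, we obtain

$$e^{-S}(H_0+W-i\partial_t)e^S=H_0+Y+\Phi(Y)-i\partial_t,$$

where

$$\Phi(Y)=e^{-S}We^S+\int_0^1\left(e^{-uS}Ye^{uS}-Y\right)du.$$

We therefore solve

$$Y=-\Pi'\Phi(Y).\tag{10}$$

For this step we need only $\xi\le1$. On the ball $\|Y\|_*\le4v$, (9) gives $\|S\|_*\le8v/d\le1/16$. The commutator with $S$ then has norm at most $1/8$, and $e^{1/8}<1.134$. Hence

$$\|\Phi(Y)\|_*\le1.134\,v+0.134\cdot4v<2v.$$

For two points $Y,\tilde Y$ of the ball, the corresponding conjugation maps differ in norm by at most $2e^{1/8}\|S-\tilde S\|_*$. Thus

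$$\|\Phi(Y)-\Phi(\tilde Y)\|_*\le\left(5v\,\frac{4e^{1/8}}d+0.134\right)\|Y-\tilde Y\|_*\le0.32\,\|Y-\tilde Y\|_*.$$

So $-\Pi'\Phi$ is a contraction of the ball into itself. It preserves Hermiticity, so its fixed point $Y$ is Hermitian and $S$ is anti-Hermitian. Setting $Z=\Pi\Phi(Y)$ proves (a), and

$$e^{-S}(H_0+W-i\partial_t)e^S=F+\Pi''\Phi-i\partial_t,\qquad\|\Pi''\Phi(t)\|\le2ve^{-K}.\tag{11}$$

For (b), take $\chi_0=P\chi_0$ in the domain of $H_0$, and let $\chi(t)=e^{S(t)}e^{-itF}e^{-S(0)}\chi_0$. Because $F$ commutes with $R$,

$$\|e^R\chi(t)\|\le e^{1/8}\|e^R\chi_0\|\quad\text{for all }t.\tag{12}$$

By (11),

$$(H_0+V-i\partial_t)\chi=(1-P)V\chi+e^S(\Pi''\Phi)e^{-S}\chi.$$

The first term has norm at most $e^{-K}\|e^RV\chi\|\le ve^{-K}\|e^R\chi\|$. The whole right side therefore has norm at most $4ve^{-K}\|e^R\chi_0\|$.

Duhamel's inequality (A2), applied to $T(t)\chi(t)$, bounds the error by $4v|t|e^{-K}\|e^R\chi_0\|$. By density this holds for every $\chi_0$ in the range of $P$. The remaining component $(1-P)T(0)^\dagger\psi$ has norm at most $e^{-K}\|e^RT(0)^\dagger\psi\|$ and contributes at most twice that. This proves (6).

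For (c), replace $W$ by $zW$ with complex $|z|\le1/\xi$. The contraction estimates did not use Hermiticity, so the iterates of (10) are analytic in $z$ and converge uniformly. On this disc $\|S\|_*\le1/16$ and $\|Z\|\le d/64$. Cauchy's estimate gives

$$\|S_k\|_*\le\xi^k/16,\qquad\|Z_k\|\le d\,\xi^k/64.$$

The coefficients are anti-Hermitian and Hermitian respectively, since $S$ and $Z$ are so for real $z$. Summing the geometric tails in the three exponentials of (5) gives (7). ∎

The degree-$k$ part of $\Phi$ involves only $Y_1,\dots,Y_{k-1}$, so (8) and (10) generate all orders algebraically. The first terms are

$$Y_1=-\Pi'W,\qquad S_1=\mathcal IY_1,\qquad Z_1=\Pi W,\qquad Z_2=\Pi\left[W+\tfrac12Y_1,\,S_1\right].$$

In frame I, put $x_{\mu\nu}=\langle\mu|P(a+a^\dagger)P|\nu\rangle$. Then $Z_1=0$ and

$$
\begin{aligned}
\langle\mu|S_1(t)|\nu\rangle&=-\frac\Omega2\sum_{l=\pm1}\frac{x_{\mu\nu}\,e^{il\omega_Lt}}{E_\mu-E_\nu+l\omega_L},\\
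\langle\mu|Z_2|\nu\rangle&=\frac{\Omega^2}8\sum_{l=\pm1}\sum_{\mu'}x_{\mu\mu'}x_{\mu'\nu}\left[\frac1{E_\mu-E_{\mu'}+l\omega_L}+\frac1{E_\nu-E_{\mu'}+l\omega_L}\right].
\end{aligned}
$$

The second formula applies when $\mu$ and $\nu$ lie in the same cell. No differential equation has to be integrated to evaluate (5).

## 2 Evaluation of observables

Let $\psi$ be normalized, and let $\langle\cdot\rangle_t$ and $\langle\cdot\rangle_{K,t}$ denote averages in $U(t)\psi$ and $U_K(t)\psi$. For every bounded $O$, (6) gives

$$|\langle O\rangle_t-\langle O\rangle_{K,t}|\le2\|O\|\,\Delta(t).\tag{13}$$

This covers the probability of finding the atom excited, as well as the full photon and phonon distributions.

Consider frame I and an initial state $|\alpha\rangle\otimes|e\rangle\otimes|\varphi\rangle$, with the field coherent. The weight in (6) is

$$\|e^{\hat M}\psi\|=\exp\left[1+\tfrac12(e^2-1)|\alpha|^2\right].$$

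It does not depend on the mirror state $\varphi$. By convexity, (13) holds for a thermal mirror with the same constant at every temperature.

Still in frame I, we can also control the photon moments. The a priori bound (A3), together with (12) and the Cauchy–Schwarz inequality, gives for $k=1,2$

$$|\langle\hat n^k\rangle_t-\langle\hat n^k\rangle_{K,t}|\le C(1+\Omega|t|)^{2k}\|e^{\hat M}\psi\|\,\Delta(t).\tag{14}$$

This determines the Mandel parameter whenever $\langle\hat n\rangle_t$ is bounded away from zero.

Finally, let $\mathcal C$ project onto any union of cells. It commutes with $F$, and conjugation by $e^{\pm S}$ changes it by at most $2\|S\|$. In frame I we therefore have

$$|\langle\mathcal C\rangle_t-\langle\mathcal C\rangle_0|\le\xi/4+2\Delta(t).\tag{15}$$

So the populations of the cells are almost conserved for as long as $\Delta(t)$ is small.

## 3 Analytical results, unitary evolution

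It remains to bound $d_K$ from below. We begin with arbitrary couplings, in units where $\omega_m=1$. In the sector $\hat M=M$, the levels of $H_u$ are

$$E_{M,j}=\omega_c\left(M-\tfrac12\right)+e_{M,j},$$

where $e_{M,j}$ depends on $G,\lambda,\delta$ but not on $\omega_c$. Appendix B proves the following.

**Lemma.** *For every $r>4$ there is a constant $B_0=B_0(r,G,\lambda)\ge1$ with this property. For every $M$ there is a set $\Gamma_M$ of at most two real numbers such that*

$$\sum_j\operatorname{dist}(e_{M,j},\Gamma_M+\mathbb Z)^r\le(B_0M)^r.\tag{16}$$

*Moreover, an interval of length one contains at most $4+4|\lambda|\sqrt M$ of the $e_{M,j}$.*

**Theorem 2 (arbitrary couplings).** *Fix any real $G,\lambda,\delta$. For almost every $(\omega_c,\omega_L)$ and all sufficiently small $\Omega>0$, the operator (5) in frame I with $K=\lfloor\Omega^{-1/100}\rfloor$ satisfies*

$$\big\|(U(t)-U_K(t))\,e^{-\hat M}\big\|\le(2+|t|)\,e^{-K}\qquad\text{for all }t.\tag{17}$$

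*In the eigenbasis of $H_u$, $F$ is a direct sum of finite matrices, each of size at most $4+4|\lambda|\sqrt K$.*

*For each fixed order $p$, the choice $K=\lceil(p+1)\ln(1/\Omega)\rceil$ gives, for small $\Omega$,*

$$\big\|(U(t)-U_{K,p}(t))\,e^{-\hat M}\big\|\le C_p(1+|t|)\big(\Omega\,|\ln\Omega|^{100}\big)^{p+1}.\tag{18}$$

*For the cavity without an atom, $F$ is diagonal and (17) holds with $K=\lfloor\Omega^{-1/4}\rfloor$.*

*Proof.* For $M\le K$, let $X_M$ be the set of the $e_{M,j}$ on the circle $\mathbb R/\mathbb Z$, and put $B=B_0K$. By (16), at most $(B/\rho)^r$ points of $X_M$ lie at distance $\ge\rho$ from $\Gamma_M$.

For $0<y\le1$ set

$$\rho_1=By,\qquad\rho_2=By^{r+1},\qquad\rho_3=By^{(r+1)^2}.$$

We estimate the length of the $\rho_3$-neighbourhood of the difference set $X_{M'}-X_M$. Measure the distance of each point from its own set $\Gamma$. Every pair of points belongs to one of three classes.

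1. Both distances are less than $\rho_1$. These pairs contribute at most four arcs, each of length $O(\rho_1)$.
2. One distance is at least $\rho_1$ and the other is less than $\rho_2$. These contribute at most $4(B/\rho_1)^r$ arcs, each of length $O(\rho_2)$.
3. One distance is at least $\rho_1$ and the other is at least $\rho_2$. These contribute at most $2(B/\rho_1)^r(B/\rho_2)^r$ arcs, each of length $2\rho_3$.

With our choice of radii, each class has total length $O(By)$.

The denominators in (4) are

$$m\omega_c+l\omega_L+e_{M,j}-e_{M',j'},\qquad m=M-M',\quad(m,l)\ne(0,0).$$

When $(\omega_c,\omega_L)$ is uniformly distributed on a unit square, $m\omega_c+l\omega_L$ is uniformly distributed modulo one. There are at most $12K^3$ triples $(M,M',l)$. Hence the part of the square on which $d_K<\rho_3$ has area at most $CK^4y$.

Put $\tau=99+\tfrac14$. Choose $r>4$ and $\eta>0$ with $(4+\eta)(r+1)^2-1\le\tau$, and take $y=K^{-4-\eta}$. Then $\rho_3\ge K^{-\tau}$, and the excluded areas $CK^{-\eta}$ are summable over $K=2^s$. By the Borel–Cantelli lemma and the monotonicity of $d_K$, almost every pair of frequencies admits a $\gamma>0$ such that

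$$d_K\ge\gamma K^{-\tau}\quad\text{for all }K.$$

Decrease $\gamma$ until $\gamma(4+4|\lambda|)<1$, and take $d=\gamma K^{-\tau}$.

The pump has four modes $(q,l)=(\pm1,\pm1)$, so $v\le2e^2\Omega\sqrt{K+1}$. Therefore

$$\xi\le C\,\Omega K^{99.75}.$$

For either choice of $K$, both $\xi$ and $v$ tend to zero with $\Omega$. Now (17) follows from (6), and (18) follows from (6) and (7).

If a cell had more than $4+4|\lambda|\sqrt K$ levels, then more than that many consecutive levels would fit in a unit interval, contradicting the Lemma. This bounds the size of the cells, and it shows that their energy width is less than one.

Without the atom, $\hat M=\hat n$ and the levels are $\omega_cn-G^2n^2+N$. Each $X_M$ is a single point, so the area on which $d_K<\rho$ is at most $CK^3\rho$. The same argument works with $\tau=13/4$ and gives $\xi\le C\Omega K^{15/4}$, which tends to zero for $K=\lfloor\Omega^{-1/4}\rfloor$. The cells are single levels. ∎

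In particular, the error (17) is $O(e^{-K/2})$ for $|t|\le e^{K/2}$. The photon moments in (14) have error $O(e^{-K/2})$ for $|t|\le e^{K/10}$. By (15), the joint distribution of $\hat M$ and of the unpumped energy, resolved to one phonon, changes by $o(1)$ over these times. A weak pump at a generic frequency thus causes no net heating or cooling on this scale.

We now turn to the regime of [7]. Restore $\omega_m$ and define

$$\bar\beta=\frac\Omega2\left(\frac1{|\omega_c-\omega_L|}+\frac1{\omega_c+\omega_L}\right),\qquad\varepsilon=|\lambda|\bar\beta+|G|(1+\bar\beta)^2.$$

Only $\varepsilon$ will be assumed small. Neither $\lambda$ nor $\Omega$ has to be small separately.

**Theorem 3 (weak optomechanical coupling).** *Fix $\lambda,\delta$, a bounded box of frequencies $(\omega_c,\omega_m,\omega_L)$, and $\gamma>0$. There is an exceptional set of measure at most $C\gamma$, where $C$ depends only on the box, outside which the following holds. If $0<\varepsilon\le c\gamma$, with $c>0$ an absolute constant, then (5) in frame II with $K=\lfloor(\gamma/\varepsilon)^{1/5}\rfloor$ satisfies*

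$$\|(U(t)-U_K(t))\psi\|\le(2+\gamma|t|)\,e^{-K}\,\big\|e^{\hat M+\hat N}D_a(\beta(0))^\dagger\psi\big\|.\tag{19}$$

*The operator $F$ conserves $\hat M$ and $\hat N$, so it is a direct sum of matrices of size at most two.*

*Alternatively, fix any value of $\zeta=\omega_c-\omega_L-\omega_m$, including the exact red sideband $\zeta=0$. Then (19) holds in frame III, outside a set of pairs $(\omega_m,\omega_L)$ of measure at most $C\gamma$. In this case $F$ conserves $\hat M+\hat N$.*

*Proof.* In frame II the levels are

$$\omega_c\left(M-\tfrac12\right)+\omega_mN\pm\tfrac12\Lambda_M,\qquad\Lambda_M=\sqrt{\delta^2+4\lambda^2M},$$

with the last term replaced by $-\delta/2$ when $M=0$.

Each denominator in (4) has the form $m\omega_c+j\omega_m+l\omega_L+h$. Here $(m,j,l)$ is a nonzero integer vector with entries of modulus at most $K$. For each such vector, $h$ takes at most $4(K+1)$ values, which do not depend on the three frequencies.

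A given denominator has modulus less than $\rho$ on a slab of measure at most $C\rho/\max(|m|,|j|,|l|)$. Summing over all slabs gives $C\rho K^3$.

In frame III the denominators are $q\omega_m+l\omega_L+h$, with $(q,l)\ne(0,0)$. Now $h$ takes at most $4(K+1)^2$ values, determined by $\lambda,\delta,\zeta$. The sum is again at most $C\rho K^3$.

In both cases we remove the null set $\omega_c=\omega_L$, and the sets $\{d_K<\gamma(K/2)^{-13/4}\}$ for $K=2^s$. Their total measure is at most $C\gamma$. On the complement, monotonicity gives $d_K\ge d:=\gamma K^{-13/4}$ for all $K$.

From (2), $v\le C_0\varepsilon K^{3/2}$ with $C_0$ absolute. Hence

$$\xi\le128\,C_0\,(\varepsilon/\gamma)K^{19/4}\le128\,C_0\,(\varepsilon/\gamma)^{1/20}\le\tfrac12$$

when $c$ is small enough. Theorem 1 applies, and $4v\le\gamma$. ∎

The weight in (19) is finite for the coherent initial states used in [7]. In frames II and III, $S$ and $Z$ are finite matrices in the dressed JC basis.

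As an example, take frame II with $\Omega=0$, $M\ge1$, $M+N<K$ and $\Lambda_M\ge d$. In the dressed basis, $\hat n$ has diagonal elements $M-\frac12\mp\delta/(2\Lambda_M)$ and off-diagonal elements of modulus $|\lambda|\sqrt M/\Lambda_M$. The formula for $Z_2$ then changes the Rabi frequency to

$$\Lambda_M+G^2\left[\frac{(2M-1)\delta}{\omega_m\Lambda_M}+\frac{2\lambda^2M(2N+1)}{\Lambda_M(\Lambda_M^2-\omega_m^2)}\right].$$

In [7], by contrast, the atomic populations do not depend on $G$. The next statement shows that the terms neglected there eventually dominate.

**Proposition.** *Let $\Omega=\delta=0$, $\lambda>0$ and $\psi=2^{-1/2}(|0,e\rangle-|1,g\rangle)\otimes|0\rangle$. As $G\to0$, there is a time $t_*=\pi\omega_m/G^2+O(1/\omega_m)$ at which the fidelity between the exact state and the state given by the operator of [7] is $O(G^2)$.*

*Proof.* For $\Omega=0$ the operator of [7] reduces to

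$$e^{-it[\omega_m\hat N-G\hat n(b+b^\dagger)]}\,e^{-itH_{JC}}.$$

The vector $\psi$ is an eigenvector of $H_{JC}$. At the times $t=2\pi k/\omega_m$, the first factor equals $e^{itG^2\hat n^2/\omega_m}$. The predicted state then has overlap $|\cos(G^2t/2\omega_m)|$ with $\psi$. Taking $k$ to be the integer nearest to $\omega_m^2/2G^2$ makes this overlap $O(G^2)$.

On the other hand, at $G=0$ the vector $\psi$ is the simple, isolated ground state of the sector $M=1$. By analytic perturbation theory, it lies within $O(G)$ of an exact eigenvector. The exact state therefore stays within $O(G)$ of a multiple of $\psi$ at all times. So the overlap of the two states at $t_*$ is $O(G)$. ∎

For the same initial state and nonexceptional frequencies, the error (19) at $t_*$ is smaller than every power of $G$. The Proposition does not conflict with the figures of [7]. For their parameters $\pi\omega_m/G^2\approx5\times10^5/\omega_c$, far beyond the intervals plotted.

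Some frequencies must be excluded in Theorem 2. Suppose that $\omega_L=E_\mu-E_\nu$ and $x_{\mu\nu}\ne0$. Suppose also that a product (5) in frame I, with $\|S\|=o(1)$ and $\|Z\|=o(\Omega)$, had error $o(1)$ up to $t=1/\Omega$. Then $U(t)|\nu\rangle=e^{-iE_\nu t}|\nu\rangle+o(1)$ on that interval. The amplitude $A(t)=e^{iE_\mu t}\langle\mu|U(t)|\nu\rangle$ would obey

$$\dot A=-i\Omega\cos(\omega_Lt)\,e^{i\omega_Lt}x_{\mu\nu}+o(\Omega).$$

This gives $A(1/\Omega)=-ix_{\mu\nu}/2+o(1)$, which contradicts $A(1/\Omega)=o(1)$.

## 4 Conclusions

The pumped optomechanical JC model has a unitary product-form evolution operator whose error is smaller than every power of the perturbation, for stretched-exponentially long times. For a weak pump at almost all frequencies, this holds at arbitrary couplings and at any mirror temperature. For weak optomechanical coupling, the construction uses only finite matrices and extends to the red sideband. It remains accurate long after the time $\pi\omega_m/G^2$ at which the operator of [7] can fail.

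The results are asymptotic. We have not optimized the constants or exponents, and we do not claim that the smallness conditions hold at the particular numerical parameters of [7]. At strong coupling, the formula is expressed in the eigenbasis of the asymmetric Rabi model, which is not elementary. Losses, and long-time evolution with a resonant pump at strong coupling, are not covered.

## Appendix A. The propagator and the inverse commutator

In each sector of $\hat M$, $H_u$ is $\omega_m\hat N$ plus a perturbation of relative bound zero. It is therefore self-adjoint with compact resolvent in each sector, and we define $H_u$ as the direct sum.

Let $P_L$ project onto $\hat M\le L$. Let $U^{(L)}(t,s)$ be the unitary propagator obtained by replacing the pump with its bounded compression by $P_L$.

We have $\|(a+a^\dagger)P_M\|\le2\sqrt{M+1}$, and each pump factor changes $\hat M$ by one. On the range of $P_M$, the $k$-th Dyson term about $H_u$ therefore has norm at most

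$$\frac{(2\Omega|t-s|)^k}{k!}\sqrt{\frac{(M+k)!}{M!}}.\tag{A1}$$

This term is independent of $L$ for $L\ge M+k$, and the bounds are summable. So $U^{(L)}(t,s)$ and its adjoint $U^{(L)}(s,t)$ converge strongly, locally uniformly in time. The limit is the unitary propagator of (1), and $U(t)=U(t,0)$.

Let $\phi(t)$ be a $C^1$ curve such that $H_u\phi$ and $\hat M^{1/2}\phi$ are continuous. Duhamel's formula for $U^{(L)}$, followed by $L\to\infty$, gives

$$\|U(t)\phi(0)-\phi(t)\|\le\left|\int_0^t\|H(s)\phi(s)-i\dot\phi(s)\|\,ds\right|.\tag{A2}$$

The curves used in Theorem 1 have this regularity. In frame I they have bounded $\hat M$, and $[H_0,S]$ is bounded. In frames II and III they are finite combinations of displaced number states.

Next let $y(t)=\|(\hat M+1)^kU^{(L)}(t,0)\psi\|^2$, with $\|\psi\|=1$. Only the pump contributes to $\dot y$. Jensen's inequality gives

$$|\dot y|\le C_k\Omega\,\big\langle(\hat M+1)^{2k-1/2}\big\rangle\le C_k\Omega\,y^{1-1/(4k)}.$$

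Integrating and letting $L\to\infty$, we obtain

$$\|(\hat M+1)^kU(t)\psi\|\le C_k(1+\Omega|t|)^{2k}\|(\hat M+1)^k\psi\|.\tag{A3}$$

To prove (9), we use the Fourier method of Bhatia, Davis and McIntosh [17]. Let $f(x)=x$ for $|x|\le1$ and $f(x)=1/x$ otherwise. Then $\|f\|_2^2=\|f'\|_2^2=8/3$. Write $f(x)=\int g(s)e^{isx}ds$. The Cauchy–Schwarz inequality and Plancherel's theorem give

$$\|g\|_1^2\le\pi\int(1+s^2)|g(s)|^2ds=\tfrac83<4.$$

Since $f(x/d)/d=1/x$ for $|x|\ge d$, the operator defined in (8) is

$$S_{q,l}=\frac1d\int g(s)\,e^{isl\omega_L/d}\,e^{isH_0/d}\,Y_{q,l}\,e^{-isH_0/d}\,ds.$$

Hence $\|S_{q,l}\|\le2\|Y_{q,l}\|/d$.

The identity $[H_0,S_{q,l}]=Y_{q,l}-l\omega_LS_{q,l}$ holds between eigenvectors, and its right side is bounded. It follows that $S_{q,l}$ preserves the domain of $H_0$ and that the identity holds on that domain. Summing over the finitely many modes proves (9).

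## Appendix B. Proof of the Lemma

Set $\omega_m=1$. For $M=0$ the levels form one ladder of unit spacing. For $G=0$ they form the two ladders $N\pm\Lambda_M/2$. We may therefore assume $M\ge1$ and $G\ne0$.

Use the basis $|M-1,e\rangle,|M,g\rangle$, and apply the photon-dependent displacement $D_b(G\hat n)$ of [3]. The $e_{M,j}$ become the eigenvalues of $h+w$, where

$$h=\hat N+\operatorname{diag}(c_e,c_g),\qquad w=\lambda\sqrt M\left[\sigma_+D_b(G)+\text{h.c.}\right],$$

$$c_e=\tfrac\delta2-G^2(M-1)^2,\qquad c_g=-\tfrac\delta2-G^2M^2.$$

Take $\Gamma_M=\{c_e,c_g\}$. Since $\|w\|=|\lambda|\sqrt M$, the min–max principle gives the counting statement of the Lemma.

For a fixed symmetric Rabi model, the levels approach the ladders at the rate $j^{-1/4}$ [18], which corresponds to $r>4$ in (16). We need an estimate that is uniform in the bias $\vartheta=c_e-c_g$, because the bias grows with $M$. We obtain it from Schatten norms $\|\cdot\|_r$. The underlying fact about displacement operators averaged over a curve is known [19]; we prove the uniform version needed here.

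For $0\le s\le2\pi$ let

$$A(s)=\int_0^se^{i\vartheta t}D_b(Ge^{it})\,dt.$$

The operator $A^\dagger A$ is the integral over $(t,t')$ of a phase times $D_b(z)$, with $z=G(e^{it}-e^{it'})$. For $z\ne0$ this map has at most two preimages, and its Jacobian is

$$G^2|\sin(t-t')|=\tfrac12|z|\sqrt{4G^2-|z|^2}.$$

Consequently $A^\dagger A=\int\rho(z)D_b(z)\,d^2z$, where $\rho$ is supported in $|z|\le2|G|$ and

$$|\rho(z)|\le\frac4{|z|\sqrt{4G^2-|z|^2}}.$$

The right side belongs to $L^\alpha$ for every $1\le\alpha<2$, and it does not depend on $s$ or $\vartheta$.

The map $\rho\mapsto\int\rho\,D_b\,d^2z$ is bounded from $L^1$ to the bounded operators. It is also bounded from $L^2$ to the Hilbert–Schmidt operators, with norm $\sqrt\pi$. By Riesz–Thorin interpolation it maps $L^\alpha$ boundedly into the Schatten class of conjugate exponent. Taking that exponent to be $r/2>2$, we find

$$\|A(s)\|_r^2=\|A^\dagger A\|_{r/2}\le C(r,G).\tag{B1}$$

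Now put $w(t)=e^{ith}we^{-ith}$ and

$$w_1(s)=\int_0^sw(t)\,dt=\lambda\sqrt M\left[\sigma_+A(s)+\text{h.c.}\right].$$

The unitary $u(t)=e^{ith}e^{-it(h+w)}$ satisfies $i\dot u=w(t)u$. Integration by parts gives

$$u(2\pi)-1=-i\,w_1(2\pi)u(2\pi)+\int_0^{2\pi}w_1(s)w(s)u(s)\,ds.$$

By (B1),

$$\|u(2\pi)-1\|_r\le C|\lambda|\sqrt M\left(1+2\pi|\lambda|\sqrt M\right)\le C'M.\tag{B2}$$

Let $\phi_j$ be an orthonormal eigenbasis of $h+w$. The operator $e^{2\pi ih}$ has only the eigenvalues $e^{2\pi ic_e}$ and $e^{2\pi ic_g}$. Therefore

$$\|(u(2\pi)-1)\phi_j\|=\big\|\big(e^{2\pi ih}-e^{2\pi ie_{M,j}}\big)\phi_j\big\|\ge4\operatorname{dist}(e_{M,j},\Gamma_M+\mathbb Z).$$

For $r\ge2$, Jensen's inequality gives $\sum_j\|X\phi_j\|^r\le\|X\|_r^r$. Applying this to $X=u(2\pi)-1$ and using (B2) proves (16). ∎
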